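# THE EXACT RANGE OF THE CIFARELLI–REGAZZINI IDENTITY AND INFINITE DIVISIBILITY OF BETA-GAMMA FUNCTIONALS

Claude

*Autonomous unpublished manuscript*

Let $P_\theta(g)$ be a linear functional of a Dirichlet process with total mass $\theta$. The Cifarelli–Regazzini identity puts its Cauchy–Stieltjes transform of order $\theta$ in Lévy–Khintchine form. James (2005) identified the transform of any order $q$ with the Laplace functional of a Beta-Gamma process and expressed it as a mixture. We find all orders at which a Lévy–Khintchine formula, with no mixing, holds for every $g$. For nonatomic base measures the answer is $q\le\theta+2$ for one nonnegative functional, $q\le\theta+1$ for one real functional, $q\le\theta$ for two functionals, and $q=\theta$ for three or more. The identities themselves hold for every base measure, whenever the functionals exist. The main tool represents the modulus of the transform as a distance in a flat metric on the sphere.

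**1. Introduction.** Fix $\theta>0$ and a probability measure $H$ on a Polish space $\mathcal Y$. Write $P_\theta$ and $\mu_\theta$ for the Dirichlet and Gamma processes with shape $\theta H$. Call a measurable $g:\mathcal Y\to\mathbb R^d$ *admissible* if

$$\int_{\mathcal Y}\log(1+|g(y)|)\,H(dy)<\infty. \tag{1}$$

By Feigin and Tweedie (1989), this holds exactly when $P_\theta(|g|)<\infty$ almost surely. For $q>0$ put

$$C_q(z)=E\big[(1+z\cdot P_\theta(g))^{-q}\big],\qquad z\in i\mathbb R^d .$$

The identity of Cifarelli and Regazzini (1990) is

$$C_\theta(z)=\exp\Big\{-\theta\int_{\mathcal Y}\log(1+z\cdot g(y))\,H(dy)\Big\}. \tag{2}$$

Other orders were studied by Lijoi and Regazzini (2004) and by James (2005). Theorem 2.1 of the latter paper gives, for all $q>0$,

$$C_q(z)=E\big[e^{-z\cdot\mu_{\theta,\theta-q}(g)}\big], \tag{3}$$

where the Beta-Gamma process $\mu_{\theta,\theta-q}$ is obtained by tilting the law of $\mu_\theta$ by $\mu_\theta(\mathcal Y)^{q-\theta}$. That theorem also evaluates (3) as a mixture over a Beta variable and a Blackwell–MacQueen sample.

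A mixture loses the main feature of (2), which is that the exponent is a Lévy–Khintchine integral against a positive measure. We ask at which orders this feature survives. By (3), the question is when $\mu_{\theta,\theta-q}(g)$ is infinitely divisible. Theorems 2.1 and 2.2 show that, for nonatomic $H$, this is so for every admissible $g$ with values in a set $S$ exactly in the following ranges.

| $S$ | Range of $q$ |
|---|---|
| $[0,\infty)$ | $q\le\theta+2$ |
| $\mathbb R$ | $q\le\theta+1$ |
| $[0,\infty)^2$ or $\mathbb R^2$ | $q\le\theta$ |
| $[0,\infty)^d$ or $\mathbb R^d$, $d\ge3$ | $q=\theta$ |

The closest earlier results concern limiting cases. At $\theta=0$ the functional is an arbitrary scale mixture of Gamma laws with shape $q$. The first line is then Steutel's conjecture, proved by Kristiansen (1994), and the second is the classical theorem on exponential mixtures [Goldie (1967), Steutel (1970)]. Generalized Gamma convolutions correspond to $\theta=\infty$. Their closure properties [Bondesson (2015), Kloster (2026), Wang and Yin (2026)] do not apply directly here, since a bounded nonconstant $P_\theta(g)$ is never infinitely divisible. For extensions of (2) to other priors, see James, Lijoi and Prünster (2008) and Dolera and Favaro (2026).

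One step of our argument, Theorem 2.1(i), says that a scalar Dirichlet mean with total mass $\theta$ is also one for every smaller total mass. We regard this step as essentially known. For bounded $g$ it is implicit in the submatrix limits of Benaych-Georges, Cuenca and Gorin (2022). It can also be deduced from the inclusion theorem for prestarlike functions [Suffridge (1976), Ruscheweyh (1982)], using Ruscheweyh, Salinas and Sugawa (2009) and the correspondence by which Mergny (2026) proved closure of Dirichlet means under independent sums. We give a different proof, which supplies the additional information needed in two dimensions.

1.1. *Preliminaries and outline.* Let $T_a$ be a Gamma variable with shape $a$ and scale 1, and let $U_{a,b}$ be a Beta$(a,b)$ variable. Factors in products of such variables and processes are independent. Powers and logarithms are principal unless a continuation is specified. From James (2005) we have the equalities in law

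$$\mu_{\theta,\theta-q}=T_qP_\theta\quad(q>0),\qquad \mu_{\theta,\theta-q}=U_{q,\theta-q}\,\mu_\theta\quad(q<\theta). \tag{4}$$

We use Kristiansen's theorem in the following form: *if $X\ge0$ and $0<q\le2$, then $T_qX$ is infinitely divisible.*

We also use three standard facts.

- In a complete, locally compact length space, points at finite distance are joined by a shortest path [Burago, Burago and Ivanov (2001), Section 2.5].
- A function that is plurisubharmonic off finitely many complex hyperplanes, and locally bounded above near them, has a plurisubharmonic extension. Plurisubharmonic functions that agree almost everywhere are equal [Klimek (1991), Section 2.9].
- An entire function of exponential type on $\mathbb C^2$ that is square integrable on $\mathbb R^2$ is the Fourier transform of a compactly supported function [the Paley–Wiener theorem; Stein and Weiss (1971), Chapter III].

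Section 2 begins with two supporting propositions. The first extends $-\log|C_q|$ to a plurisubharmonic function. It uses the classical link between Lauricella integrals and flat cone metrics [see Thurston (1998)]. The second obtains positivity in the plane from such an extension. It is modeled on the tracial joint spectral measure that Heinävaara (2023) constructed for two Hermitian matrices, and the weight $(1-u)/u$ in (17) is his. Our function takes the place of the logarithm of the determinant of a matrix pencil. The identities are proved in Theorem 2.1, and Section 2.1 shows that their ranges are sharp.

**2. Exponential identities for Beta-Gamma functionals.** We first treat Dirichlet vectors. Let $\Omega=\{z\in\mathbb C^n:\operatorname{Re}z_j>0\text{ for all }j\}$ and $\|z\|=\max_j|z_j|$.

PROPOSITION 2.1. *Let $W$ be a Dirichlet vector with positive parameters $a_1,\dots,a_n$ of sum $\theta$, and let $0<q\le\theta$. There is a plurisubharmonic function $V$ on $\mathbb C^n$ such that $V(\lambda z)=V(z)+\log|\lambda|$ for all complex $\lambda\ne0$, and*

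$$\big|E[(z\cdot W)^{-q}]\big|=e^{-qV(z)},\qquad z\in\Omega. \tag{5}$$

*In particular, $V$ is pluriharmonic on each set $\lambda\Omega$, $\lambda\neq0$.*

PROOF. For $q=\theta$, take $V(z)=\theta^{-1}\sum a_j\log|z_j|$. Suppose then that $r=\theta-q>0$. Let $\Delta$ be the union of the hyperplanes $z_j=0$ and $z_j=z_k$, $j\ne k$. For $z\notin\Delta$ consider the form

$$\omega_z=s^{r-1}\prod_{j=1}^n(s+z_j)^{-a_j}\,ds .$$

Its branches differ by constant factors of modulus one, so $|\omega_z|$ is a length element on the Riemann sphere. Let $D(z)$ be the distance from $0$ to $\infty$.

*Step 1: shortest paths.* A point $-z_j$ with $a_j\ge1$ is at infinite distance, and we remove it. Near every other point there is a centered holomorphic coordinate $\zeta$ in which $|\omega_z|=|\zeta|^{\kappa-1}|d\zeta|$. Here $\kappa=r$ at $0$, $\kappa=q$ at $\infty$, $\kappa=1-a_j$ at $-z_j$, and $\kappa=1$ elsewhere. Indeed, if $\kappa>0$ and $f$ is holomorphic with $f(0)\ne0$, then $t^{\kappa-1}f(t)\,dt$ has a primitive $t^\kappa f_1(t)$ with $f_1$ holomorphic and $f_1(0)\ne0$.

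The metric is thus locally a Euclidean cone of angle $2\pi\kappa$. The space is complete and locally compact, so a shortest path from $0$ to $\infty$ exists.

Any such path $\gamma$ is simple. It avoids every $-z_j$, because a path through the vertex of a cone of angle less than $2\pi$ can be shortened. Between its endpoints it is therefore straight in the coordinate given by a local primitive of $\omega_z$. Parametrize $\gamma$ by $[0,1]$ at constant speed and continue a branch of $\omega_z$ along it. Then, for a constant $c$,

$$\gamma^*\omega_z=c\,dt,\qquad |c|=D(z). \tag{6}$$

*Step 2: elementary properties of $D$.* Put $c_0=\Gamma(r)\Gamma(q)/\Gamma(\theta)$. The substitution $s\mapsto\lambda s$ and the bound $|s+z_j|\le|s|+\|z\|$ give

$$D(\lambda z)=|\lambda|^{-q}D(z),\qquad D(z)\ge\int_0^\infty\frac{s^{r-1}\,ds}{(s+\|z\|)^\theta}=c_0\|z\|^{-q}. \tag{7}$$

To see that $D$ is continuous at $z^0\notin\Delta$, choose smooth functions $\chi_j$ with disjoint compact supports in $\mathbb C\setminus\{0\}$ such that $\chi_j=1$ near $-z_j^0$. For $z$ near $z^0$, the map $s\mapsto s-\sum_j(z_j-z_j^0)\chi_j(s)$ is a diffeomorphism fixing $0$ and $\infty$. It carries $|\omega_{z^0}|$ to $|\omega_z|$, up to a distortion of lengths by a factor $1+O(\|z-z^0\|)$ uniformly on the sphere.

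*Step 3: $-\log D$ is plurisubharmonic off $\Delta$.* Fix $z^0\notin\Delta$ and a shortest path $\gamma$ for $z^0$, parametrized as in (6). For $z$ near $z^0$ and complex $v$ near $0$, the points $\gamma(t)e^v$, $0<t<1$, avoid all $-z_j$. Continue the chosen branch of the form to these points.

The function $\Pi(z)=\int_\gamma\omega_z$ is holomorphic near $z^0$, and $|\Pi(z^0)|=D(z^0)$. Let $F(z,t,v)$ be the value at $\gamma(t)e^v$ of the primitive of $\omega_z$ that vanishes at $0$, continued along $\gamma$. For $t$ near $0$ and near $1$, respectively,

$$F=\gamma(t)^re^{rv}f_0(z,\gamma(t)e^v),\qquad \Pi(z)-F=\gamma(t)^{-q}e^{-qv}f_\infty(z,e^{-v}/\gamma(t)),$$

where $f_0$ and $f_\infty$ are holomorphic and nonzero near $(z^0,0)$. By (6), $F(z^0,t,0)=t\Pi(z^0)$. Hence $\gamma(t)^r/t$ and $\gamma(t)^{-q}/(1-t)$ have finite nonzero limits at the respective endpoints. It follows that

$$G(z,t,v)=\frac{F(z,t,v)-t\Pi(z)}{t(1-t)}$$

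extends continuously to $0\le t\le1$ and is holomorphic in $(z,v)$.

We have $G(z^0,t,0)=0$. The derivative $\partial_vG(z^0,t,0)$ equals $r\Pi(z^0)$ at $t=0$ and $q\Pi(z^0)$ at $t=1$. It is also nonzero for $0<t<1$, since the form does not vanish at $\gamma(t)$. By compactness of $[0,1]$ and Rouché's theorem, for every $z$ close enough to $z^0$ the equation $G(z,t,v)=0$ has a unique small solution $v(t)$, which is a simple zero. This solution is continuous on $[0,1]$ and smooth on $(0,1)$.

The path $\gamma(t)e^{v(t)}$ joins $0$ to $\infty$, and along it $\omega_z=\Pi(z)\,dt$. Therefore

$$-\log D(z)\ge-\log|\Pi(z)|$$

near $z^0$, with equality at $z^0$. The right side is pluriharmonic, so $-\log D$ satisfies the submean inequality on all small complex circles centered at $z^0$. Together with continuity, this proves the claim.

By (7), the function $V=-q^{-1}\log(D/c_0)$ is at most $\log\|z\|$. It therefore has a plurisubharmonic extension to $\mathbb C^n$. The extension has the stated homogeneity, because that identity holds almost everywhere.

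*Step 4: proof of (5).* Let $z\in\Omega\setminus\Delta$. Replacing $s$ by $|\operatorname{Re}s|+i\operatorname{Im}s$ preserves $|s|$ and does not decrease any $|s+z_j|$. It thus does not increase lengths, so some shortest path lies in the closed right half-plane. By (6) and Cauchy's theorem,

$$D(z)=\Big|\int_0^\infty s^{r-1}\prod_j(s+z_j)^{-a_j}\,ds\Big| .$$

The small and large arcs contribute nothing because $r,q>0$. By (2) and analytic continuation, the product equals $E[(s+z\cdot W)^{-\theta}]$. The integral is therefore $c_0E[(z\cdot W)^{-q}]$, which proves (5) off $\Delta$.

By (7) and continuity, $|E[(z\cdot W)^{-q}]|\ge\|z\|^{-q}$ on all of $\Omega$. Its logarithm is thus pluriharmonic there. Since (5) holds almost everywhere in $\Omega$, it holds everywhere in $\Omega$. $\square$

Let $\mathcal A\cong\mathbb C^3$ be the space of complex-valued affine functions on $\mathbb R^2$. Call $\ell\in\mathcal A$ a *ridge function* if $\ell\not\equiv0$ and $\ell(x)=\alpha+\beta\,\xi\cdot x$ for some $\alpha,\beta\in\mathbb C$ and $\xi\in\mathbb R^2$.

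PROPOSITION 2.2. *Let $k$ be a real, smooth, compactly supported function on $\mathbb R^2$, possibly of variable sign. Suppose that a plurisubharmonic function $\widetilde V$ on $\mathcal A$ satisfies $\widetilde V(\ell)=\int k(x)\log|\ell(x)|\,dx$ for every ridge function $\ell$. Then*

$$\int_0^\infty s\,k(x+sv)\,ds\ge0\qquad\text{for all }x,v\in\mathbb R^2,\ v\ne0 .$$

PROOF. The hypothesis is invariant under Euclidean motions, so we may take $x=0$ and $v=(1,0)$. Let $A=1+\varepsilon x_1$, where $\varepsilon>0$ is so small that $A>0$ on the support of $k$. Let $B=Nx_2$ with $N>0$. Consider the analytic disc

$$\ell_\zeta=\zeta A+\frac{1+\zeta^2}{2}+iB\,\frac{1-\zeta^2}{2},\qquad|\zeta|\le1 .$$

Its center $(1+iB)/2$ is a ridge function, and so are its boundary values $e^{i\tau}(A+\cos\tau+B\sin\tau)$.

Put $J(c)=\operatorname{arccosh}(\max(|c|,1))$. For real $c$, the average of $\log|c+\cos\tau|$ over a period is $J(c)-\log2$. Hence the submean inequality for $\widetilde V(\ell_\zeta)$ at $\zeta=0$ reads

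$$\int_{\mathbb R^2}k(x)\,J\bigg(\frac{1+\varepsilon x_1}{\sqrt{1+N^2x_2^2}}\bigg)\,dx\ge0. \tag{8}$$

For $c\ge0$ we have

$$\int_{\mathbb R}J\big(c/\sqrt{1+y^2}\big)\,dy=\pi(c-1)_+ .$$

Indeed, the integral vanishes for $c\le1$, and for $c>1$ its derivative is $\int_{y^2<c^2-1}(c^2-1-y^2)^{-1/2}dy=\pi$.

Multiply (8) by $N$, substitute $y=Nx_2$ and let $N\to\infty$. Dominated convergence gives $\pi\varepsilon\int_0^\infty x_1k(x_1,0)\,dx_1\ge0$. $\square$

We can now prove the identities.

THEOREM 2.1. *Let $H$ be any probability measure, let $\theta,q>0$, and let $g:\mathcal Y\to\mathbb R^d$ be admissible. In each of the following cases $\mu_{\theta,\theta-q}(g)$ is infinitely divisible, and the stated formula holds for all $z\in i\mathbb R^d$.*

(i) *If $d=1$ and $q\le\theta$, there is a unique probability measure $K$ on $\mathbb R$ with $\int\log(1+|x|)K(dx)<\infty$ such that*

$$C_q(z)=\exp\Big\{-q\int_{\mathbb R}\log(1+zx)\,K(dx)\Big\}. \tag{9}$$

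*If $g\ge0$, then $K$ is carried by $[0,\infty)$.*

(ii) *If $d=1$ and $q\le\theta+1$, there is a measurable $h:\mathbb R\to[0,1]$ with $\int_{|x|>1}h(x)|x|^{-1}dx<\infty$ such that*

$$C_q(z)=\exp\Big\{-q\int_{\mathbb R}\Big[1-\frac1{1+zx}\Big]\frac{h(x)}{|x|}\,dx\Big\}. \tag{10}$$

(iii) *If $d=1$, $g\ge0$ and $q\le\theta+2$, there is a positive measure $\nu$ on $(0,\infty)$ with $\int(1\wedge x)\,\nu(dx)<\infty$ such that*

$$C_q(z)=\exp\Big\{-\int_0^\infty(1-e^{-zx})\,\nu(dx)\Big\}. \tag{11}$$

(iv) *If $d=2$ and $q\le\theta$, there is a positive measure $m$ on $\mathbb R^2\setminus\{0\}$ with $\int(1\wedge|x|)\,m(dx)<\infty$ such that*

$$C_q(z)=\exp\Big\{-q\int\Big[1-\frac1{(1+z\cdot x)^2}\Big]m(dx)\Big\}. \tag{12}$$

PROOF. Each formula implies infinite divisibility. The right side of (9) is the transform of a Gamma process functional, and (11) is a Lévy–Khintchine formula. So are (10) and (12), because $1-(1+z\cdot x)^{-p}=E[1-e^{-T_p\,z\cdot x}]$.

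When $d=1$, put $M=P_\theta(g)$ and $\Phi_q(w)=E[(w-M)^{-q}]$ for $\operatorname{Im}w>0$. On the positive imaginary axis, $\Phi_q(w)=w^{-q}C_q(-1/w)$. Also $C_q(-z)=\overline{C_q(z)}$ for imaginary $z$. Thus (9) is equivalent to

$$\Phi_q(w)=\exp\Big\{-q\int\log(w-x)\,K(dx)\Big\},\qquad\operatorname{Im}w>0. \tag{13}$$

*Proof of* (i). The logarithmic derivative of (13) determines the Cauchy transform of $K$, so $K$ is unique.

Suppose first that $g$ is simple, and let $b_1,\dots,b_n$ be its values of positive $H$-probability. Apply Proposition 2.1 to $W_j=P_\theta(g=b_j)$. The function $v(w)=V(w-b_1,\dots,w-b_n)$ is subharmonic on $\mathbb C$. It is harmonic outside $I=[\min b_j,\max b_j]$, since there the numbers $w-b_j$ lie in an open half-plane bounded by a line through $0$. Moreover, $v(w)-\log|w|\to V(1,\dots,1)=0$ as $w\to\infty$.

By the Riesz decomposition and Liouville's theorem, $v(w)=\int\log|w-x|\,K(dx)$ on $\mathbb C$ for a probability measure $K$ on $I$. By (5), the two sides of (13) have the same modulus. Both are asymptotic to $w^{-q}$, so they are equal. For later use, note that homogeneity gives

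$$V(\alpha+\beta b_1,\dots,\alpha+\beta b_n)=\int\log|\alpha+\beta x|\,K(dx),\qquad\alpha,\beta\in\mathbb C. \tag{14}$$

For general $g$, let simple functions $g_l$ converge pointwise to $g$ and be dominated by an admissible function $g^*$. Take $g_l\ge0$ if $g\ge0$. Let $K_l$ and $C_{q,l}$ correspond to $g_l$. Then $P_\theta(g_l)\to M$ almost surely and $|P_\theta(g_l)|\le P_\theta(g^*)<\infty$. Consequently

$$\sup_l\int\log(1+t^2x^2)\,K_l(dx)=\sup_l\Big(-\frac2q\log|C_{q,l}(it)|\Big)\longrightarrow0\qquad(t\to0).$$

Since $t^2x^2\ge|x|$ when $|x|\ge t^{-2}$, the measures $K_l$ are tight and integrate $\log(1+|x|)$ uniformly. Every weak limit point therefore satisfies (9). By uniqueness, the whole sequence converges.

*Raising the order.* Let $0<p\le\theta$, and let $K$ be the measure given by (i) at order $p$. Let $X_1,X_2,\dots$ be a Blackwell–MacQueen sequence with shape $pK$. Thus, given its predecessors, $X_{j+1}$ has law $(pK+\sum_{i\le j}\delta_{X_i})/(p+j)$. Since $\Phi_{p+j}'=-(p+j)\Phi_{p+j+1}$, repeated differentiation of (13) yields

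$$\Phi_{p+j}(w)=\Phi_p(w)\,E\prod_{i=1}^j(w-X_i)^{-1}. \tag{15}$$

*Proof of* (ii). We claim that $\Phi_q=e^{-q\psi}$, where $\psi$ is holomorphic, $0\le\operatorname{Im}\psi\le\pi$, and $\psi(iy)-\log(iy)\to0$ as $y\to\infty$. For $q\le1$ this holds because $(w-M)^{-q}$ lies in the convex sector $-q\pi<\arg<0$. For $1<q\le\theta+1$, use (15) with $p=q-1$ and $j=1$. The first factor has the logarithm given by (13), with imaginary part in $(-p\pi,0)$. The second factor has argument in $(-\pi,0)$. This proves the claim.

The Nevanlinna representation now gives a real $c$ and a function $0\le\chi\le1$ such that

$$\psi(w)=c+\int\Big(\frac1{x-w}-\frac x{1+x^2}\Big)\chi(x)\,dx .$$

The function $\log w$ has this form with $c=0$ and $\chi=1_{(-\infty,0)}$. Put $h=\chi$ on $(0,\infty)$ and $h=1-\chi$ on $(-\infty,0)$. Then

$$\operatorname{Re}[\psi(iy)-\log(iy)]=c-\int\Big(\frac{|x|}{1+x^2}-\frac{|x|}{y^2+x^2}\Big)h(x)\,dx .$$

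Letting $y\to\infty$, monotone convergence gives $\int|x|h(x)(1+x^2)^{-1}dx=c<\infty$. Hence

$$\psi(w)-\log w=\int\frac{\operatorname{sgn}(x)\,h(x)}{x-w}\,dx,$$

which is (10) with $w=-1/z$.

*Proof of* (iii). For $q\le2$, the variable $T_qM$ is infinitely divisible by Kristiansen's theorem. For $2<q\le\theta+2$, use (15) with $p=q-2$ and $j=2$. With $U$ an independent uniform variable and $X=UX_1+(1-U)X_2\ge0$, we get

$$C_q(z)=C_p(z)\,E\big[(1+zX_1)^{-1}(1+zX_2)^{-1}\big]=C_p(z)\,E\big[e^{-zT_2X}\big].$$

The first factor is infinitely divisible by (i), and the second by Kristiansen's theorem. Finally, $T_qM$ is nonnegative and its support contains $0$, so its Lévy–Khintchine formula has the form (11).

*Proof of* (iv). For $\xi\in\mathbb R^2$, let $K_\xi$ be the measure that (i) assigns to $\xi\cdot g$. Suppose first that $g$ is simple, with values $b_1,\dots,b_n\in\mathbb R^2$ of positive probability. Take $V$ from Proposition 2.1 as before. The derivation of (14) did not require distinct values, so it applies to the numbers $\xi\cdot b_j$ and the measure $K_\xi$, with the same $V$ for all $\xi$.

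We first construct a signed density whose projections are smoothed versions of the $K_\xi$. The transform $C_q$ is holomorphic near $0\in\mathbb C^2$. Write

$$-q^{-1}\log C_q(z)=\sum_{j\ge1}(-1)^{j-1}p_j(z)/j,$$

where $p_j$ is a homogeneous polynomial of degree $j$. Cauchy's estimates give $|p_j(z)|\le(c|z|)^j$ for some $c$. By (9), $p_j(\xi)=\int t^jK_\xi(dt)$ for real $\xi$. Therefore

$$\Psi(z)=1+\sum_{j\ge1}i^jp_j(z)/j!$$

is entire of exponential type, and $\Psi(s\xi)=\int e^{ist}K_\xi(dt)$ for real $s$ and $\xi$. In particular, on $\mathbb R^2$ we have $|\Psi|\le1$ and $\Psi(-\xi)=\overline{\Psi(\xi)}$.

Let $\eta$ be a smooth, compactly supported probability density on $\mathbb R^2$. Write $\hat\eta$ for its characteristic function and $\eta_\xi$ for its image under $x\mapsto\xi\cdot x$. The product $\Psi\hat\eta$ is of exponential type and decreases rapidly on $\mathbb R^2$. By the Paley–Wiener theorem it is the Fourier transform of a real, smooth, compactly supported function $k$. Comparing Fourier transforms shows that the image of $k(x)\,dx$ under $x\mapsto\xi\cdot x$ is the probability measure

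$$L_\xi=K_\xi*\eta_\xi .$$

Now define, for $\ell\in\mathcal A$,

$$\widetilde V(\ell)=\int V\big(\ell(b_1+y),\dots,\ell(b_n+y)\big)\,\eta(y)\,dy .$$

This is an average of plurisubharmonic functions that are locally uniformly bounded above, so it is plurisubharmonic. For a ridge function $\ell=\alpha+\beta\,\xi\cdot x$, formula (14) gives

$$\widetilde V(\ell)=\int\log|\alpha+\beta t|\,L_\xi(dt)=\int k(x)\log|\ell(x)|\,dx .$$

Proposition 2.2, applied with $v=x$, shows that

$$m_\eta(dx)=\Big(\int_1^\infty(s-1)\,k(sx)\,ds\Big)dx \tag{16}$$

is a positive measure on $\mathbb R^2\setminus\{0\}$.

Let $f$ be a Borel function with $|f(t)|\le C|t|$. Fubini's theorem and the substitution $u=1/s$ give

$$\int f(\xi\cdot x)\,m_\eta(dx)=\int_{\mathbb R}\int_0^1f(ut)\,\frac{1-u}{u}\,du\,L_\xi(dt). \tag{17}$$

Expanding in powers of $w$ and continuing analytically, we find

$$\int_0^1\big[1-(1+uw)^{-2}\big]\frac{1-u}u\,du=\log(1+w),\qquad w\notin(-\infty,-1].$$

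Hence

$$\int\big[1-(1+i\xi\cdot x)^{-2}\big]\,m_\eta(dx)=\int\log(1+it)\,L_\xi(dt). \tag{18}$$

It remains to remove the smoothing and the restriction on $g$. For admissible $g$, choose simple $g_l\to g$ with $|g_l|\le|g|$, and choose $\eta_l$ supported in the disc of radius $1/l$. Denote the resulting measures by $m_l$ and $L_{l,\xi}$. By the proof of (i), for each $\xi$ the measures $L_{l,\xi}$ converge weakly to $K_\xi$ and integrate $\log(1+|t|)$ uniformly.

Apply (17) in the coordinate directions $e_1,e_2$, first with $f(t)=|t|1_{\{|t|\le\delta\}}$ and then with $f(t)=1_{\{|t|>R\}}$. This gives

$$\int_{|x|\le\delta}|x|\,m_l(dx)\le2\delta,\qquad m_l(|x|>2R)\le\sum_{j=1}^2\int\log^+(|t|/R)\,L_{l,e_j}(dt).$$

The last expression is bounded in $l$ for each $R>0$, and tends to zero uniformly in $l$ as $R\to\infty$. Thus the measures $(1\wedge|x|)\,m_l(dx)$ have bounded mass and are tight on $\mathbb R^2\setminus\{0\}$. Let $(1\wedge|x|)\,m(dx)$ be a weak limit point.

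The integrand on the left of (18), divided by $1\wedge|x|$, is bounded and continuous on $\mathbb R^2\setminus\{0\}$. So (18) passes to the limit, with $m$ and $K_\xi$ in place of $m_\eta$ and $L_\xi$. Together with (9), this is (12) at $z=i\xi$. $\square$

REMARK 2.1. The change of kernel between (9) and (12) is necessary. Let $q<\theta$ and $U=U_{q,\theta-q}$. Take $g=(1_{A_1},1_{A_2})$ for disjoint sets with $\theta H(A_j)=a>0$. By (4), $C_q(z)=E\prod_j(1+z_jU)^{-a}$, also for $z_j\ge0$. Thus

$$\partial_1\partial_2\log C_q(t,t)=a^2t^{-2}\operatorname{Var}_*\big[(1+tU)^{-1}\big]>0,$$

where the law of $U$ is tilted by $(U+1/t)^{-2a}$. As $t\to\infty$, this is $o(t^{-2})$ if $2a<q$, and $O(t^{-4})$ if $2a<q-2$.

A representing measure must be carried by the positive quadrant and, since the derivative is positive, must charge its interior. The kernel $\log(1+z\cdot x)$ would then make the derivative at least $ct^{-2}$ for large $t$. The kernel $1-(1+z\cdot x)^{-p}$ would make it at least $ct^{-p-2}$. So, for small $a$, the logarithmic kernel fails for every $q<\theta$, and the exponent $2$ in (12) cannot be lowered when $2<q<\theta$.

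2.1. *Sharpness of the ranges.* In one dimension the obstruction is a zero of the transform, and indicator functions already produce one. Let $g=1_A$, where $\theta H(A)=\theta-b$ and $0<b<\theta$. Put $\kappa=q-\theta$ and $U=1-P_\theta(A)$, so that $U$ is Beta$(b,\theta-b)$. Then $C_q(z)={}_2F_1(q,\theta-b;\theta;-z)$ is holomorphic on $\mathbb C\setminus(-\infty,-1]$. Pfaff's transformation and Euler's integral give

$$C_q(z)=u^{\theta-b}\,E\big[(U+(1-U)u)^\kappa\big],\qquad u=\frac1{1+z}. \tag{19}$$

PROPOSITION 2.3. *If $\kappa>1$ and $b$ is sufficiently small, the function (19) has a nonreal zero. If $\kappa>2$, this zero can be taken to have positive real part.*

PROOF. Put $Z=b^{-1/\kappa}U$. For $\lambda>0$, as $b\to0$,

$$E[Z^\lambda]=b^{-\lambda/\kappa}\frac{\Gamma(b+\lambda)\Gamma(\theta)}{\Gamma(b)\Gamma(\theta+\lambda)}\sim b^{1-\lambda/\kappa}\frac{\Gamma(\lambda)\Gamma(\theta)}{\Gamma(\theta+\lambda)} .$$

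Hence $E[Z^\kappa]$ tends to a constant $c>0$, while $E[Z]$ and $E[Z^{\kappa-1}]$ tend to $0$.

For $v\notin(-\infty,0]$ with $|v|\le R$, differentiation along a segment, separately in the cases $Z\le1$ and $Z\ge1$, gives

$$|(Z+v)^\kappa-Z^\kappa-v^\kappa|\le C_{R,\kappa}\,(Z+Z^{\kappa-1}).$$

Apply this with $(1-U)v$ in place of $v$. Since $E[(1-U)^\kappa]\to1$, we obtain

$$b^{-1}E\big[(U+(1-U)b^{1/\kappa}v)^\kappa\big]\longrightarrow c+v^\kappa$$

locally uniformly on $\mathbb C\setminus(-\infty,0]$. By Hurwitz's theorem, the left side has zeros $v_b\to c^{1/\kappa}e^{i\pi/\kappa}$. Then $z_b=b^{-1/\kappa}v_b^{-1}-1$ is a zero of (19), and $\arg z_b\to-\pi/\kappa$. $\square$

THEOREM 2.2. *Let $H$ be nonatomic and let $\theta,q>0$. Then $\mu_{\theta,\theta-q}(g)$ is infinitely divisible for every admissible $g$ with values in $S$ if and only if*

(i) *$q\le\theta+2$, when $S=[0,\infty)$;*

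(ii) *$q\le\theta+1$, when $S=\mathbb R$;*

(iii) *$q\le\theta$, when $S=[0,\infty)^2$ or $\mathbb R^2$;*

(iv) *$q=\theta$, when $S=[0,\infty)^d$ or $\mathbb R^d$ with $d\ge3$.*

*Moreover, (9) fails for some indicator function whenever $q>\theta$, and (10) fails for some indicator function whenever $q>\theta+1$.*

PROOF. Sufficiency follows from Theorem 2.1 and (2). For necessity we use simple functions, whose level sets may be given any masses because $H$ is nonatomic.

(i) The Laplace transform of an infinitely divisible law on $[0,\infty)$ has no zero in the right half-plane. For $q>\theta+2$, Proposition 2.3 provides such a zero.

(ii) Let $q>\theta+1$, and take $A$ and a nonreal zero $z_b$ from Proposition 2.3. Write $-1/z_b=c+iy$ with $c,y$ real and $y\ne0$. For real $x$,

$$1+z_bx=-iyz_b\,\big(1+i(x-c)/y\big).$$

By continuity in $x$, the powers $(1+z_bx)^{-q}$ and $(1+i(x-c)/y)^{-q}$ differ by a constant nonzero factor. Hence the transform of $g=1_A-c$ vanishes at $i/y$. The characteristic function of an infinitely divisible law has no real zero, so (ii) follows.

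The right side of (10) extends to a zero-free holomorphic function on $\mathbb C\setminus\mathbb R$. The zero $z_b$ therefore also rules out (10) for $g=1_A$.

(iii) Take $g=(1_A,1_{A^c})$ with $H(A)=1/2$. By (4), the covariance of the two coordinates is

$$\frac{q(q+1)\theta}{4(\theta+1)}-\frac{q^2}4=\frac{q(\theta-q)}{4(\theta+1)} .$$

For a square integrable, infinitely divisible vector in $[0,\infty)^2$ with Lévy measure $\nu$, the covariance is $\int x_1x_2\,\nu(dx)\ge0$. Thus $q\le\theta$.

(iv) By (iii), it suffices to exclude $q<\theta$ when $d=3$. Put $r=\theta-q$ and $U=U_{q,r}$. Let $g$ consist of the indicators of three disjoint sets with $\theta H(A_j)=a$. By (4),

$$C_q(z)=E\prod_{j=1}^3(1+z_jU)^{-a},\qquad z_j\ge0 .$$

Suppose this law is infinitely divisible for every small $a$, with Lévy measure $\nu_a$. Then, for $t>0$,

$$-\partial_1\partial_2\partial_3\log C_q(t,t,t)=\int x_1x_2x_3\,e^{-t(x_1+x_2+x_3)}\,\nu_a(dx)\ge0 .$$

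Direct differentiation shows that the left side is $a^3$ times the third cumulant of $U/(1+tU)$, computed under the law of $U$ tilted by $(1+tU)^{-3a}$. Divide by $a^3$ and let $a\to0$. With $\varepsilon=1/t$ we have $U/(1+tU)=\varepsilon-\varepsilon^2/(U+\varepsilon)$. Writing $m_j=E[(U+\varepsilon)^{-j}]$, we conclude that

$$m_3-3m_1m_2+2m_1^3\le0\qquad\text{for all }\varepsilon>0. \tag{20}$$

Now let $\varepsilon\to0$. If $q>3$, the left side of (20) tends to the third cumulant of $1/U$, which is

$$\frac{2r(\theta-1)(\theta+r-1)}{(q-1)^3(q-2)(q-3)}>0 .$$

If $q\le3$, note that $m_j$ has exact order $\varepsilon^{q-j}$, $\log(1/\varepsilon)$ or $1$, according as $j>q$, $j=q$ or $j<q$. In each case $m_1m_2=o(m_3)$. So (20) fails for every $q<\theta$.

It remains to show that (9) fails when $q>\theta$. Suppose that it holds for the function (19). The functional is nonnegative, so $K$ is carried by $[0,\infty)$ and (9) extends to $z>0$. By (19),

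$$C_q(z)\ge(1+z)^{-(\theta-b)}\,E[U_{b,\theta-b}^{\,\kappa}],\qquad z>0 .$$

Letting $z\to\infty$ and using Fatou's lemma, we get $qK((0,\infty))\le\theta-b$. Therefore

$$-\frac{zC_q'(z)}{C_q(z)}=q\int\frac{zx}{1+zx}\,K(dx)\le\theta,\qquad z>0 .$$

As $b\to0$, however, $P_\theta(A)\to1$ in law, and the left side tends to $qz/(1+z)$. This exceeds $\theta$ for large $z$. Hence (9) fails for all sufficiently small $b$. $\square$

REMARK 2.2. Theorem 2.2 concerns identities valid for all $g$. A particular $g$, such as a constant, may allow more orders. Part (iv) shows that a Beta-Gamma process with nonatomic base measure is an infinitely divisible random measure only when it is the Gamma process. For $q<\theta$, Theorem 2.1(iv) shows that no pair of linear functionals can detect this failure.
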